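# Hamiltonicity and Coloring on Graphs of Bounded Shrub-Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamiltonian Cycle, Edge Dominating Set, Graph Coloring and Max Cut are solvable in polynomial time on graphs of bounded clique-width, but the known algorithms use space whose exponent grows with the width. On graphs of bounded shrub-depth, Bergougnoux et al. removed this dependence for Max Cut. We remove it for the other three problems. Given a tree-model of depth $d$ with $k$ labels, we count Hamiltonian cycles and compute the edge domination number in space $O(dk\log n)$. We count proper colorings, with the number of colors part of the input, in space $O(9^k d\log n)$. For fixed $d$ and $k$, these problems and all MSO partition problems are in uniform $\mathrm{TC}^0$. We also show that Hamiltonicity and coloring are LOGCFL-hard at logarithmic depth with constantly many labels. Replacing the factor $d$ by $o(d)$ would therefore improve Savitch's theorem.

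## 1 Introduction

A tree-model describes a graph by a rooted tree whose leaves are the vertices. Each vertex carries one of $k$ labels, and two vertices are adjacent or not according to their labels at their lowest common ancestor. A class has bounded shrub-depth if its graphs have tree-models with bounded depth $d$ and bounded $k$ [15]. Such classes include those of bounded tree-depth and many dense ones. Dropping the bound on $d$ gives the classes of bounded clique-width.

Four classical problems mark the algorithmic difference between tree-width and clique-width: Hamiltonian Cycle, Edge Dominating Set, Graph Coloring and Max Cut. They have polynomial-time algorithms for each fixed clique-width [9, 17, 24], but they are W[1]-hard in this parameter [10, 11]. Hamiltonicity and coloring remain W[1]-hard for shrub-depth [14].

The exponent of the running time is thus expected to depend on the parameter. In the known algorithms the exponent of the *space* depends on it too, because they store tables with $n^{\Omega(k)}$ entries. Bergougnoux et al. [3] showed that bounded depth can prevent this. They solve Max Cut in time $n^{O(dk)}$ and space $O(dk\log n)$, given a tree-model. To our knowledge, it has remained open whether the other three problems can be solved in time $n^{f(d,k)}$ and space $f(d,k)\,n^{O(1)}$ for some function $f$.

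We answer this question positively, with logarithmic space. As in [3], the tree-model is part of the input.

| Problem | Time | Space |
|---|---|---|
| Counting Hamiltonian cycles | $n^{O(dk)}$ | $O(dk\log n)$ |
| Edge domination number | $n^{O(dk)}$ | $O(dk\log n)$ |
| Counting colorings, chromatic number | $n^{O(9^kd)}$ | $O(9^kd\log n)$ |

Section 2 fixes the notation. Section 3 introduces tree sums, which can be evaluated without tables, and two ways of expressing a tree-model through them. Section 4 treats Hamiltonicity and edge domination. Section 5 treats coloring and, more generally, partitions into sets defined in monadic second-order logic (MSO). Section 6 gives constant-depth circuits and the lower bounds.

### Related Work

Saving space by evaluating a generating polynomial pointwise is a technique of Lokshtanov and Nederlof [18]. It was developed for tree-depth in [12, 20], and Hamiltonian Cycle on graphs of small tree-depth was treated in [19]. The paper [3] brought it to shrub-depth, covering Independent Set and Dominating Set as well as Max Cut. Our Lemma 8 follows its use of inclusion–exclusion over label sets.

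Barvinok [2] showed that weighted Hamiltonian cycles can be counted efficiently for matrices of fixed rank. Bergougnoux, Kanté and Kwon [4] used Euler trails in a multigraph on the labels to decide Hamiltonicity for bounded clique-width. We combine these two views. The adjacency matrix of a tree-model can have unbounded rank, but it factors through a set of auxiliary points of which each vertex meets only $dk$.

Constant-depth circuits for MSO-definable problems are known for bounded tree-depth [8] and bounded shrub-depth [6]. The latter result does not cover our problems, which quantify over edge sets or over unboundedly many vertex sets. Rao [21] gave polynomial-time algorithms for MSO partition problems on bounded clique-width. Space-related hardness results for linear clique-width, including one for Max Cut, appear in [5].

## 2 Definitions and Notation

### 2.1 Basic Notation

We write $[k]=\{1,\dots,k\}$, use $\mathbf 1[\cdot]$ for an indicator, and denote by $[X^m]Q$ the coefficient of $X^m$ in $Q$. We put $0^0=1$. Graphs are simple and have $n\ge3$ vertices.

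Space means the work space of a Turing machine with read-only input and write-only output. An algorithm using space $s\ge\log n$ runs in time $2^{O(s)}$, so we prove only the space bounds. Uniform means DLOGTIME-uniform.

**Fact 1** ([16]). Iterated addition, iterated multiplication, division with remainder, and conversion from Chinese remainder representation to binary are in uniform $\mathrm{TC}^0$, and hence in logarithmic space.

### 2.2 Problems

The *edge domination number* of $G$ is the smallest size of an edge set $D$ such that every edge has an endpoint in $V(D)$.

For a family $\mathcal F$ of vertex sets and $1\le r\le n$, an *$(\mathcal F,r)$-partition* is a map $V\to[r]$ all of whose $r$ classes belong to $\mathcal F$. For the family of independent sets, these are the proper $r$-colorings.

MSO formulas quantify over vertices and vertex sets. A formula $\varphi(X)$ defines the family $\{X:G\models\varphi(X)\}$.

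### 2.3 Tree-Models

We use tree-models with renamings, as in [3].

**Definition 2.** A *$(d,k)$-tree-model* of $G=(V,E)$ consists of:

- a rooted tree of depth at most $d$ whose set of leaves is $V$;
- a symmetric matrix $M_t\in\{0,1\}^{k\times k}$ for each internal node $t$;
- a renaming $R_c:[k]\to[k]$ for each node $c$ other than the root.

Let $V_t$ be the set of leaves below $t$. Put $\lambda_v(v)=1$, and put $\lambda_t(v)=R_c(\lambda_c(v))$ when $c$ is the child of $t$ with $v\in V_c$. We require that distinct vertices $u,v$ with lowest common ancestor $t$ are adjacent exactly when $M_t[\lambda_t(u),\lambda_t(v)]=1$.

We write $t^\uparrow$ for the parent of $t$ and count a node among its own ancestors. We assume $d,k\le n$, so the tree has at most $n^2+1$ nodes.

## 3 Tools

### 3.1 Tree Sums

Fix a prime $p\le n^{O(1)}$.

**Definition 3.** In a *tree sum*, each internal node $t$ has a finite set of *choices*. An assignment $\sigma$ selects a choice $\sigma_t$ at every internal node. Each node $t$, including each leaf, has a *factor* $f_t(\sigma)\in\mathbb F_p$ that depends only on the choices at its ancestors. The *value* of the tree sum is
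$$\sum_\sigma\prod_t f_t(\sigma).$$

**Lemma 4.** Let $0\le Z<2^{n^2}$ be an integer determined by the input, and let $\kappa\geq1$. Suppose that for all primes $p\le n^{O(1)}$ above a fixed polynomial in $n$, the residue $Z\bmod p$ is the value of a tree sum. Suppose also that its choices have $O(\kappa\log n)$ bits and its factors are computable in space $O(d\kappa\log n)$. Then $Z$ is computable in space $O(d\kappa\log n)$.

If $d$ and $\kappa$ are fixed and the factors are computable in uniform $\mathrm{TC}^0$, then so is $Z$.

*Proof.* Given the choices above a node, define
$$F_v=f_v\quad\text{for a leaf }v,\qquad F_t=\sum_{\sigma_t}f_t\prod_{c\text{ child of }t}F_c\quad\text{for an internal node }t.$$
By distributivity, $F$ at the root is the value of the tree sum. A depth-first evaluation stores, for each node on the current branch, its choice, its current child, a partial sum and a partial product. This takes $O(d\kappa\log n)$ bits.

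The first $n^2$ primes above the given polynomial have polynomial size, and their product exceeds $Z$. We recover $Z$ by Fact 1, recomputing each residue when it is needed.

For fixed $d$ and $\kappa$, there are only polynomially many sequences of choices along a branch. A circuit computes $F_t$ for all of them in parallel, using one iterated product and one iterated sum per level. ∎

Coefficient extraction fits into a tree sum. If $Q\in\mathbb F_p[X]$ has degree less than $p-1$ and $0\le m<p-1$, then
$$[X^m]Q=-\sum_{a\in\mathbb F_p^*}a^{-m}Q(a).\tag{1}$$
This holds because $\sum_{a\in\mathbb F_p^*} a^j$ equals $-1$ when $p-1$ divides $j$, and equals $0$ otherwise. If $X$ occurs only in the subtree of $t$, we can therefore make its value part of the choice at $t$. From now on $p>n^6+1$.

### 3.2 Hubs

For an internal node $t$ other than the root, put
$$B_t[a,b]=M_t[a,b]-M_{t^\uparrow}[R_t(a),R_t(b)].$$
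At the root, put $B_t=M_t$.

**Definition 5.** A *hub* is a pair $x=(t,a)$, where $t$ is an internal node and $a\in[k]$. For $v\in V_t$ let
$$\operatorname{out}(v,x)=\mathbf 1[\lambda_t(v)=a],\qquad \operatorname{in}(x,v)=B_t[a,\lambda_t(v)].$$
For $v\notin V_t$ both numbers are $0$.

**Lemma 6.** If $A$ is the adjacency matrix of $G$ and $u\ne v$, then
$$A[u,v]=\sum_x\operatorname{out}(u,x)\operatorname{in}(x,v).$$

*Proof.* The right side is the sum of $B_t[\lambda_t(u),\lambda_t(v)]$ over the common ancestors $t$ of $u$ and $v$. It telescopes to $M_t[\lambda_t(u),\lambda_t(v)]$ at the lowest one. ∎

### 3.3 Descriptions of Set Families

The next notion expresses membership in a family of sets as a sum of products. We allow error terms that are divisible by a variable $z$.

**Definition 7.** Let $S$ be a finite set of *states*. Give each internal node $t$ weights $w_t(s,s')$, and each leaf $v$ weights $w_v(s,0)$ and $w_v(s,1)$, where $s,s'\in S$. The weights are Laurent polynomials in $z$ over $\mathbb F_p$. For $X\subseteq V$ put
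$$W(X)=\sum_{(s_t)}\ \prod_{t\text{ internal}}w_t(s_{t^\uparrow},s_t)\prod_{v\in V}w_v\bigl(s_{v^\uparrow},\mathbf 1[v\in X]\bigr).$$
The sum ranges over all assignments of states to internal nodes. The root has a dummy parent with a fixed state $s_0$.

The weights *describe* a family $\mathcal F$ if every $W(X)$ is a polynomial in $z$ of degree at most $n^5$ with constant term $\mathbf 1[X\in\mathcal F]$.

**Lemma 8.** The family of independent sets has a description with $3^k$ states. Its weights can be evaluated at any $z\in\mathbb F_p^*$ in space $O(k+\log n)$.

*Proof.* A state is a pair $(U,Y)$ with $Y\subseteq U\subseteq[k]$. For an internal node $t$, let
$$P_t(U)=\{(a,b)\in U^2:M_t[a,b]=1\}.$$
Say that a label set $L$ *meets* $(a,b)$ if $a\in L$ or $b\in L$. Let $e_t(U,L)$ be the number of pairs in $P_t(U)$ that $L$ meets.

For a leaf $v$, put $U_v=\{1\}$ if $v\in X$ and $U_v=\emptyset$ otherwise. Write $L_c=R_c(U_c)$. Give an internal node $t$ and the tree edge from $t$ to a child $c$ the respective weights
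$$(-1)^{|U_t\setminus Y_t|}z^{-|P_t(U_t)|}\qquad\text{and}\qquad \mathbf 1[L_c\subseteq Y_t]\,z^{e_t(U_t,L_c)}.$$
Each $w_t$ or $w_v$ is the product of the weight of the node and the weight of the edge above it, where these exist.

Fix all the sets $U_t$ and sum over $Y_t$. The only terms involving $Y_t$ give
$$\sum_{Y:\ \bigcup_cL_c\subseteq Y\subseteq U_t}(-1)^{|U_t\setminus Y|}=\mathbf 1\Bigl[U_t=\bigcup_cL_c\Bigr].$$
So only the assignment $U_t=\lambda_t(X\cap V_t)$ survives, and
$$W(X)=z^{\sum_t\delta_t},\qquad \delta_t=\sum_c e_t(U_t,L_c)-|P_t(U_t)|.$$

Every pair in $P_t(U_t)$ is met by at least one $L_c$. Hence $\delta_t\ge0$, with equality exactly when each pair is met by only one child. A pair $(a,b)$ is met by two children exactly when there are children $c\ne c'$ with $a\in L_c$ and $b\in L_{c'}$. Thus $\delta_t=0$ exactly when no edge of $G[X]$ has lowest common ancestor $t$.

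It follows that the constant term of $W(X)$ is $1$ for independent $X$ and $0$ otherwise. The degree is at most $k^2(n^2+1)\le n^5$. ∎

**Lemma 9.** Fix $d$, $k$ and an MSO formula $\varphi(X)$. For all sufficiently large primes, the family defined by $\varphi$ has a description with a constant number of states. Each weight is read from a fixed finite table, indexed by the states and by the matrix and renaming at the node.

The proof is in Appendix A.

## 4 Algorithms for Hamiltonicity and Edge Domination

### 4.1 Overview

By Lemma 6, we can replace each edge of a solution by a passage through a hub. Once every vertex has selected its hubs, the number of ways to join the vertices has a closed form.

For a matching, this number is a product of factorials. For a Hamiltonian cycle, it also contains a number of arborescences. We encode an arborescence by the distances of the hubs from its root, which turns connectivity into a local condition.

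### 4.2 Hamiltonian Cycles

We use the BEST theorem.

**Fact 10** ([1]). Consider a directed multigraph, with loops allowed, in which every vertex $x$ has in-degree and out-degree $m_x\ge1$. Fix any vertex $w$. The number of Euler circuits, counted as cyclic orders of the arcs, is $\prod_x(m_x-1)!$ times the number of spanning arborescences directed toward $w$.

Let
$$H=\sum_\pi\prod_v A[v,\pi(v)],$$
where $\pi$ ranges over the cyclic permutations of $V$. This is twice the number of Hamiltonian cycles.

Apply Lemma 6 to each factor. Call the hub between $v$ and $\pi(v)$ both $o(v)$ and $i(\pi(v))$. Then
$$H=\sum_{i,o}\operatorname{ec}(i,o)\prod_v\operatorname{in}(i(v),v)\operatorname{out}(v,o(v)),\tag{2}$$
where $i$ and $o$ range over maps from $V$ to hubs. Here $\operatorname{ec}(i,o)$ counts the cyclic permutations $\pi$ with $i(\pi(v))=o(v)$ for all $v$. Equivalently, it counts the Euler circuits of the multigraph that has one arc from $i(v)$ to $o(v)$ for each $v\in V$. We identify this arc with $v$.

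The number $\operatorname{ec}(i,o)$ is zero unless each hub $x$ has equal in-degree and out-degree $m_x$. Assume this, call $x$ *used* if $m_x>0$, and fix a vertex $v_0$.

**Lemma 11.** The arborescences that span the used hubs and are directed toward $i(v_0)$ are in bijection with the pairs consisting of a set of *marked* arcs and a family of *heights* $h_x$ such that:

1. $h_x=0$ for unused hubs, and $h_x\in[n]$ for used hubs;
2. every used hub is the tail of exactly one marked arc;
3. $v_0$ is marked and $h_{i(v_0)}=1$;
4. $h_{i(v)}=h_{o(v)}+1$ for every other marked arc $v$.

*Proof.* Given an arborescence, mark its arcs and $v_0$. Let the height of a used hub be one plus its distance to $i(v_0)$ in the arborescence. There are at most $n$ used hubs, so conditions 1–4 hold.

Conversely, start at any used hub and follow marked arcs other than $v_0$. The walk stays among used hubs, and the height falls by one at each step. It must stop, and it can stop only at $i(v_0)$. These arcs therefore form an arborescence, and the heights are the ones just described. ∎

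Introduce variables $\alpha_x,\beta_x,\gamma_x$ for each hub. They count arcs leaving $x$, arcs entering $x$, and marked arcs leaving $x$, respectively. For given heights, put
$$g_v=\sum_{x,x'}\operatorname{in}(x,v)\operatorname{out}(v,x')\,\alpha_x\beta_{x'}\bigl(1+\gamma_x\mathbf 1[h_x=h_{x'}+1]\bigr)\qquad(v\ne v_0),$$
$$g_{v_0}=\sum_{x,x'}\operatorname{in}(x,v_0)\operatorname{out}(v_0,x')\,\alpha_x\beta_{x'}\gamma_x\mathbf 1[h_x=1].$$
Let $\mu(0)=1$ and $\mu(m)=(m-1)!$ for $m\ge1$.

**Theorem 12.** Given a $(d,k)$-tree-model of $G$, the number of Hamiltonian cycles of $G$ can be computed in space $O(dk\log n)$ and time $n^{O(dk)}$.

*Proof.* Expanding $\prod_vg_v$ selects the maps $i,o$ and a set of marked arcs satisfying conditions 3 and 4 of Lemma 11. By (2), Fact 10 and Lemma 11,
$$H=\sum_{(m_x,h_x)_x}\ \prod_x\mu(m_x)\cdot\Bigl[\prod_x\alpha_x^{m_x}\beta_x^{m_x}\gamma_x^{\min(m_x,1)}\Bigr]\prod_vg_v.$$
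Each pair $(m_x,h_x)$ ranges over $\{(0,0)\}\cup[n]^2$. The coefficient extraction enforces the degrees and condition 2.

The product $\prod_vg_v$ has degree at most $n$ in each variable, so (1) applies. Let the choice at $t$ specify $m_x$, $h_x$ and values $\alpha_x,\beta_x,\gamma_x\in\mathbb F_p^*$ for the $k$ hubs $x$ of $t$. The factor at $t$ is
$$\prod_{x\text{ hub of }t}\Bigl(-\mu(m_x)\,\alpha_x^{-m_x}\beta_x^{-m_x}\gamma_x^{-\min(m_x,1)}\Bigr).$$
The factor at a leaf $v$ is $g_v$, which involves only hubs of ancestors of $v$.

This is a tree sum with choices of $O(k\log n)$ bits. Since $H\le n!<2^{n^2}$, Lemma 4 finishes the proof. ∎

The argument does not use the symmetry of the matrices $M_t$, so it also counts Hamiltonian cycles in digraphs.

### 4.3 Edge Dominating Sets

We start from a standard reformulation.

**Lemma 13.** The edge domination number is the minimum of $n-|I|-|M|$ over independent sets $I$ and matchings $M$ of $G-I$.

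*Proof.* If $D$ is an edge dominating set, then $I=V\setminus V(D)$ is independent. By Gallai's identity, a maximum matching $M$ of the graph $(V(D),D)$ satisfies $|D|\ge|V(D)|-|M|$.

Conversely, given $I$ and $M$, add to $M$ one incident edge for each vertex outside $I\cup V(M)$ that is not isolated in $G$. The resulting set dominates every edge and has size at most $n-|I|-|M|$. ∎

**Theorem 14.** Given a $(d,k)$-tree-model of $G$, its edge domination number can be computed in space $O(dk\log n)$ and time $n^{O(dk)}$.

*Proof.* Let $Z_\ell$ count the pairs $(I,M)$ as in Lemma 13 with $n-|I|-|M|=\ell$, where each edge of $M$ is also given an orientation. Then $Z_\ell\le(n+3)^n<2^{n^2}$. We need the smallest $\ell$ with $Z_\ell>0$.

Route each oriented matching edge through a hub, using Lemma 6. If $m$ tails and $m$ heads select the same hub, they can be paired in $m!$ ways. If the two numbers differ, they cannot be paired.

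Take the weights of Lemma 8 and put
$$g_v=w_v(s_{v^\uparrow},1)+w_v(s_{v^\uparrow},0)\Bigl(y+y\sum_x\operatorname{out}(v,x)\beta_x+\sum_x\operatorname{in}(x,v)\alpha_x\Bigr).$$
The four terms correspond to $v$ being in $I$, unmatched outside $I$, a tail, or a head. The exponent of $y$ counts the unmatched vertices outside $I$ and the tails, so it equals $n-|I|-|M|$. For fixed $I$, summing over the states gives $W(I)$. Therefore, modulo $p$,
$$Z_\ell=[y^\ell z^0]\sum_{(s_t)}\prod_t w_t(s_{t^\uparrow},s_t)\sum_{(m_x)}\prod_xm_x!\ \Bigl[\prod_x\alpha_x^{m_x}\beta_x^{m_x}\Bigr]\prod_vg_v,$$
where $0\le m_x\le n$.

The expression following $[y^\ell z^0]$ is a polynomial of degree at most $n$ in $y$ and at most $n^5$ in $z$. Apply (1) to all the variables. The choice at $t$ consists of $s_t$ and the values $m_x,\alpha_x,\beta_x$ for its hubs. The root also chooses $y$ and $z$. Choices have $O(k\log n)$ bits, so Lemma 4 applies. ∎

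## 5 Algorithms for Partition Problems

A partition into $r$ classes needs $r$ copies of a description, and storing all their states would take linear space. The classes are interchangeable, however, so it suffices to record how many of them are in each state.

**Lemma 15.** Suppose that $\mathcal F$ has a description with state set $S$. Then the number of $(\mathcal F,r)$-partitions, modulo $p$, is the value of a tree sum with choices of $O(|S|^2\log n)$ bits.

*Proof.* The number in question is the constant term of
$$\sum_{(X_1,\dots,X_r)}\prod_{j=1}^rW(X_j),\tag{3}$$
where the sum ranges over the class sequences of all maps $V\to[r]$. This polynomial has degree at most $n^6$. By (1), we can let the root choose $z\in\mathbb F_p^*$ and contribute an extra factor $-1$.

Expanding (3) assigns an $r$-tuple of states to each internal node. Let $N_t[s,s']$ count the indices $j$ whose state is $s$ at $t^\uparrow$ and $s'$ at $t$. Put
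$$\eta_t(s')=\sum_sN_t[s,s'].$$
At the dummy parent of the root, let $\eta$ equal $r$ on $s_0$ and $0$ elsewhere.

Fix the tuple at $t^\uparrow$. A matrix $N_t$ can occur only if its row sums are given by $\eta_{t^\uparrow}$. In that case it arises from exactly
$$\prod_s\eta_{t^\uparrow}(s)!\Big/\prod_{s,s'}N_t[s,s']!$$
tuples at $t$. This number depends on the parent's tuple only through $\eta_{t^\uparrow}$. Counting from the root downward, we may therefore take $N_t$ as the choice at $t$, with factor
$$f_t=\mathbf 1[\text{the row sums of }N_t\text{ are }\eta_{t^\uparrow}]\ \prod_s\eta_{t^\uparrow}(s)!\ \prod_{s,s'}\frac{w_t(s,s')^{N_t[s,s']}}{N_t[s,s']!}.$$
The factorials are invertible because $p>r$.

Each leaf $v$ belongs to exactly one class, and different leaves select their classes independently. With $\eta=\eta_{v^\uparrow}$, summing over the class of $v$ gives
$$f_v=\sum_{s:\ \eta(s)\ge1}\eta(s)\,w_v(s,1)\prod_{s'}w_v(s',0)^{\eta(s')-\mathbf 1[s'=s]}.$$
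These factors define the required tree sum. ∎

**Theorem 16.** Given a $(d,k)$-tree-model of $G$ and $r\le n$, the number of proper $r$-colorings can be computed in space $O(9^kd\log n)$ and time $n^{O(9^kd)}$. The same bounds hold for the chromatic number.

*Proof.* The count is at most $n^n<2^{n^2}$. Combine Lemmas 8, 15 and 4. For the chromatic number, try $r=1,\dots,n$. ∎

**Theorem 17.** Fix $d$, $k$ and an MSO formula $\varphi(X)$. Given a $(d,k)$-tree-model and $r\le n$, the number of partitions into $r$ numbered classes that all satisfy $\varphi$ can be computed in uniform $\mathrm{TC}^0$. In particular, it can be computed in logarithmic space.

*Proof.* Combine Lemmas 9, 15 and 4. The factors use only table lookups and the operations of Fact 1. ∎

Theorem 17 covers, for example, the domatic number, vertex arboricity and partitions into connected dominating sets.

## 6 Circuits and Lower Bounds

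### 6.1 Fixed Depth

**Corollary 18.** Fix $d\ge1$ and $k\ge2$. On graphs given with a $(d,k)$-tree-model, Hamiltonian Cycle, Edge Dominating Set and Graph Coloring are in uniform $\mathrm{TC}^0$. They are $\mathrm{TC}^0$-complete under $\mathrm{AC}^0$ Turing reductions.

*Proof.* For fixed $d$ and $k$, all factors in Theorems 12, 14 and 16 are computable in uniform $\mathrm{TC}^0$ by Fact 1. Apply the second part of Lemma 4.

For hardness, use the bits of a word with $a$ ones and $b$ zeros as the labels of a model of depth one. This gives a model of $K_{a,b}$ or of its complement, as desired. For $a+b\ge3$, the graph $K_{a,b}$ is Hamiltonian exactly when $a=b$. Its edge domination number is $\min(a,b)$, and its complement has chromatic number $\max(a,b)$. Each of these suffices to count the ones of a word with the help of padding and parallel queries. ∎

### 6.2 Logarithmic Depth

To obtain the tree-models in our reductions, we use the following lemma. Say that a binary tree with leaf set $V$ has *width* at most $k$ if, for every node $t$, the vertices of $V_t$ have at most $k$ different neighborhoods outside $V_t$.

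**Lemma 19.** A binary tree of depth $d$ and width $k$ can be turned into a $(d,2k)$-tree-model in logarithmic space.

*Proof.* Divide each $V_t$ into classes by neighborhood outside $V_t$, and number the classes by their least elements. At a node with children $c_1,c_2$, label $v\in V_{c_j}$ by $j$ and its class in $V_{c_j}$.

These labels determine adjacency between the two sides, which defines the matrix. They also determine the class of $v$ in $V_t$, which defines the renaming. ∎

Both reductions start from a *labeling problem*. An instance is a complete binary tree with a list of tuples at every node. A tuple prescribes values in $\{0,\dots,q\}$ to the node and to its children, where $q$ is given in unary. We ask for values at all nodes that agree with some tuple of every list.

This problem is LOGCFL-hard. By [23], every language in LOGCFL has logspace-uniform circuits of polynomial size and logarithmic depth, with binary AND gates, unbounded OR gates and negations only at the inputs. Take a tree as deep as the circuit, and use the gates as values:

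- An AND gate passes its two inputs to the two children.
- An OR gate passes any one of its inputs to both children.
- A true literal passes itself to both children.

Require the output gate at the root and true literals at the leaves. A labeling then exists exactly when the circuit accepts.

An empty list makes an instance negative. We may therefore assume, by repeating tuples, that all lists have the same length $m\ge1$.

#### Reduction to Coloring

Start with a *palette* clique. It has parts $P,Q,E$ of size $q$ each, a part $F$ of size $m-1$, and one more vertex $*$. Let $r=3q+m$, and identify the $r$ colors with the palette vertices. Every other vertex has a *list* of allowed colors and is adjacent to the palette vertices outside its list.

For each node $t$ of the instance, add:

1. A clique $K_t\cup K'_t$ with $|K_t|=|K'_t|=q$ and list $P\cup Q$.
2. A clique of $m$ *selectors*, one for each tuple at $t$, with list $F\cup\{*\}$.
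3. For each tuple at $t$ and each value $a$ that it prescribes to a node $u$, two *test* cliques with list $P\cup E$. One has size $a$ and is joined to $K'_u$. The other has size $q-a$ and is joined to $K_u$.
4. For each test vertex $v$, a private clique $H_v$ of size $q$ with list $E\cup\{*\}$. It is joined to $v$ and to the selector of the tuple of $v$.

Suppose the graph is $r$-colored. Let $x_u$ be the number of colors from $P$ on $K_u$. Then $K'_u$ uses the other $q-x_u$ colors of $P$.

At each node exactly one selector has color $*$. For its tuple, each $H_v$ uses all of $E$, so the tests use only $P$. The two tests for a value $a$ at $u$ give $a\le x_u$ and $q-a\le q-x_u$. Hence $x_u=a$, and the values $x_u$ solve the instance.

Conversely, take a solution. Color the cliques $K_u\cup K'_u$ according to its values, and give $*$ to the selector of one satisfied tuple at each node. Color the tests of that tuple from $P$ and their private cliques from $E$. Color all other tests from $E$. For such a test vertex $v$, color $H_v$ with $*$ and the $q-1$ colors of $E$ that $v$ does not use. This is a proper $r$-coloring.

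It remains to give a binary tree. Group each $v$ with $H_v$. Then group these sets by test clique, by tuple (adding its selector), and by node $t$ (adding $K_t$ and $K'_t$). Use a balanced binary tree for each grouping. Attach the resulting trees along the tree of the instance, and add the palette at the top.

The depth is $O(\log n)$. In any subtree, the outside neighborhood of a vertex is determined by two pieces of information. The first is its role in the construction. The second, for the subtree's highest instance node $t$, is whether the vertex belongs to $t$, its left child, its right child, or a lower node. The width is therefore bounded by a constant.

#### Reduction to Hamiltonicity

Introduce a Boolean variable for each tuple of each list. Require that the variables at each node sum to $1$. For each node and each of its children $u$, require that the two selected tuples give $u$ the same value. This is a linear equation with coefficients at most $q$.

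Split each equation into two inequalities. By repeating and negating literals, write each inequality as "at least $b$ of the listed literals are true."

We adapt the usual reduction from satisfiability to directed Hamiltonicity. For each inequality, create an independent *class* of $b$ vertices. For each variable with $\ell$ occurrences, create a *row*
$$e,\ s_0,\ a_1,b_1,\ s_1,\ \dots,\ a_\ell,b_\ell,\ s_\ell,\ e',$$
with arcs in both directions between consecutive vertices.

Suppose occurrence $j$ lies in the inequality with class $C$. If it is positive, add all arcs from $a_j$ to $C$ and from $C$ to $b_j$. If it is negative, exchange the roles of $a_j$ and $b_j$.

Order the rows by the preorder of their nodes, and regard this order as cyclic. Between consecutive rows add a connector, with arcs from both ends of the first row and to both ends of the second.

A satisfying assignment gives a Hamiltonian cycle. Traverse the rows of true variables forward and the other rows backward. Visit each class through detours at $b$ of its true occurrences.

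Conversely, consider a Hamiltonian cycle. Each $s_j$ has only two neighbors, so it is traversed either forward or backward. For a positive occurrence $j$, the vertex $a_j$ can be entered only from $s_{j-1}$ or $b_j$. The vertex $b_j$ can be left only toward $a_j$ or $s_j$. Hence $s_{j-1}$ is traversed forward exactly when the arc $b_ja_j$ is unused, which holds exactly when $s_j$ is traversed forward. Negative occurrences are symmetric.

Each row therefore has a single direction, which defines a truth assignment. In a backward row, $a_j$ is followed by $s_{j-1}$. In a forward row, $b_j$ is followed by $s_j$. So a class can be entered only from true occurrences, and at most once from each. All inequalities hold.

For the binary tree, take at each instance node a balanced tree over its row vertices and connectors, in their order. Take also a balanced tree over each class belonging to the node's own equation or to the equations with its children. Attach these trees along the tree of the instance. The depth is $O(\log n)$.

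In any subtree, the row vertices and connectors form $O(1)$ intervals of the order. Only $O(1)$ of them have outside neighbors that are row vertices or connectors. Moreover, only $O(1)$ classes have arcs crossing the boundary of the subtree, and the vertices of a class are twins. So there are $O(1)$ different outside in- and out-neighborhoods.

Finally, replace each vertex $v$ by an undirected path $v^-v^0v^+$ and each arc $uv$ by the edge $u^+v^-$. This standard transformation preserves Hamiltonicity, logarithmic depth and constant width.

**Theorem 20.** There is a constant $k_0$ such that Hamiltonian Cycle and Graph Coloring are LOGCFL-hard, under logspace reductions, on graphs given with an $(O(\log n),k_0)$-tree-model.

*Proof.* Both constructions above take logarithmic space. Apply Lemma 19. ∎

**Corollary 21.** Suppose that either problem can be solved on $(d,k_0)$-tree-models in space $O(g(d)\log n)$, for a nondecreasing function $g(d)=o(d)$. Then every language in LOGCFL, and hence every language in NL, can be decided in deterministic space $o(\log^2n)$.

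Such an algorithm would improve Savitch's $O(\log^2 n)$ bound for directed reachability [22].

## 7 Conclusions and Further Work

Together with the Max Cut algorithm of [3], our results place all four problems from the introduction in logarithmic space for tree-models of fixed depth with a fixed number of labels. For Hamiltonicity and coloring, the linear dependence on the depth cannot be improved without improving Savitch's theorem. By Theorem 20, a logspace algorithm for either problem on bounded clique-width would give $\mathrm L=\mathrm{LOGCFL}$.

We have not shown that the *product* $dk$ is necessary, and it would be interesting to know whether space $O((d+k)\log n)$ suffices for Hamiltonicity. The base $9$ in Theorem 16 comes from storing pairs of states and may be improvable. Another question is whether Theorem 20 extends to Edge Dominating Set.

## A Proof of Lemma 9

Label each node of the model with its matrix and renaming, where these exist, and mark the leaves in $X$. This gives an unordered tree over a finite alphabet that depends only on $k$. Since the depth is bounded, a first-order formula defines adjacency on its leaves. Hence there is an MSO sentence $\psi$, depending only on $\varphi,d,k$, that holds in this tree exactly when $G\models\varphi(X)$.

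We use the standard composition property of MSO on unordered trees of bounded depth (see [7, 13]). Let $\Theta$ be the finite set of MSO types at the quantifier rank of $\psi$. There is a threshold $\theta$ such that the type of a tree is determined by its root label and the numbers $\min(m_\rho,\theta)$ for $\rho\in\Theta$. Here $m_\rho$ counts the child subtrees of type $\rho$.

For an internal node $t$ and $\tau\in\Theta$, let $\chi_{t,\tau}(m)$ indicate that the label of $t$ and the counts $m=(m_\rho)$ give type $\tau$. On truncated count vectors that never occur, set it to $0$.

Every integer-valued function of $\min(m_\rho,\theta)$ is an integer combination of the constant $1$ and the indicators $\mathbf 1[m_\rho=j]$ with $j<\theta$. So $\chi_{t,\tau}$ is an integer combination of products of such functions, with one factor for each $\rho$.

For $p>\theta$, replace each indicator $\mathbf 1[m=j]$ by
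$$E_j(m)=\frac{z^{-j}}{j!}\sum_{i=0}^j(-1)^{j-i}\binom ji(iz)^m=\left\{{m\atop j}\right\}z^{m-j}.$$
The Stirling number on the right is $0$ for $m<j$ and $1$ for $m=j$. Thus $E_j(m)$ is a polynomial in $z$ with constant term $\mathbf 1[m=j]$.

The replacement gives a polynomial $\widetilde\chi_{t,\tau}(m)$ with constant term $\chi_{t,\tau}(m)$ and degree at most $\sum_\rho m_\rho$. Expanding the sums in the $E_j$ gives
$$\widetilde\chi_{t,\tau}(m)=\sum_e a_{t,\tau,e}\prod_{\rho\in\Theta}e(\rho)^{m_\rho}.$$
Here $e$ ranges over the functions from $\Theta$ to $\{1\}\cup\{iz:0\le i<\theta\}$. Each $a_{t,\tau,e}$ is a Laurent polynomial determined by $\tau$, $e$ and the label of $t$.

Take the pairs $(\tau,e)$ as states, and define the weights as follows.

- For an internal node $t$ other than the root, put $w_t((\tau',e'),(\tau,e))=e'(\tau)\,a_{t,\tau,e}$.
- For the root, use $a_{t,\tau,e}$ if $\tau$ satisfies $\psi$, and $0$ otherwise.
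- For a leaf $v$ and $b\in\{0,1\}$, put $w_v((\tau',e'),b)=e'(\rho)$, where $\rho$ is the type of $v$ with mark $b$.

Fix the types $\tau_t$ and sum over the functions $e_t$. We obtain
$$W(X)=\sum_{\substack{(\tau_t)\\ \tau_{\mathrm{root}}\text{ satisfies }\psi}}\ \prod_{t\text{ internal}}\widetilde\chi_{t,\tau_t}(m(t)),$$
where $m(t)$ counts the types assigned to the children of $t$, with each leaf having its actual type.

This is a polynomial whose degree is at most the number of nodes. Its constant term counts the locally consistent assignments of types whose root type satisfies $\psi$. By induction from the leaves, the only locally consistent assignment gives every node its actual type. The constant term is therefore $\mathbf 1[G\models\varphi(X)]$. ∎
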